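\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\renewcommand{\theparagraph}{\arabic{paragraph}}
\newtheorem{thm}{Theorem}[paragraph]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\tree}{\mathsf{sup}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}
\title{On the validity of choice principles in the type-theoretic interpretation of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\paragraph*{Introduction.} In 1978 P. Aczel justified the constructive set theory CZF by interpreting it in Martin-L\"of's type theory, with well-founded trees as sets and types as propositions \cite{A78}. A set is there always given as a family indexed by a small type, and choice holds over types. To express this in the language of sets, Aczel formulated the \emph{Presentation Axiom} PA: every set is the image of a set over which choice holds.

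The validity of PA is not immediate, since the index type of a set need not itself correspond to a set. It was established in \cite{A82,A86} with the help of two further assumptions: that identity types are extensional, and that the universe of small types has an induction rule, so that no new small types can ever be added. The type-theoretic justification of PA, and of its consequences the Axiom of Multiple Choice AMC \cite{MP} and the axiom WISC of weakly initial sets of covers \cite{BM}, rests on this result. As far as I know, the literature leaves open whether the two assumptions are needed.

The question belongs to the wider problem of determining which sentences the interpretation validates. Rathjen and Tupailo \cite{RT} solved this problem, in extensional type theory, for a large class of sentences that they call mathematical: such a sentence is valid exactly when it follows from CZF and Aczel's choice principle $\Pi\Sigma$-AC.

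In this paper I prove that neither of Aczel's two assumptions can be dropped. Without induction on the universe, extensional type theory does not validate PA, AMC or WISC, even in the presence of W-types and infinitely many universes. Nor does intensional type theory validate them when induction on the universe is added. In both cases it is consistent that the negation of WISC is valid. These results use set-theoretic models of universes, and so assume the consistency of ZFC with infinitely many inaccessible cardinals.

I then show that the theorem of Rathjen and Tupailo does not extend to all sentences. Extensional type theory validates a principle of transfinite dependent choice which is unprovable in CZF, even after adding $\Pi\Sigma W$-AC, Relativized Dependent Choice RDC, the Regular Extension Axiom REA, and PA itself. This result is proved in ZFC.

\paragraph{The type-theoretic interpretation and the Presentation Axiom.} For CZF, RDC and REA see \cite{AR}; for type theory see \cite{ML,NPS}.

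Let ITT be intensional type theory with the types $\N,\N_k$, the formers $+,\Pi,\Sigma,W$, identity types, the $\eta$-rules for $\Pi$ and $\Sigma$, and a universe $(\U,\T)$ closed under all of these. We usually write $A$ for $\T(A)$. Let ETT be the extensional theory obtained by adding equality reflection at all types, as in \cite{ML}. Neither theory includes \emph{$\U$-induction}, the elimination rule stating that $\U$ is generated by the codes of the type formers.

The type of sets is $\V=(W A:\U)A$. For $t=\tree(A,f)$ put $\bar t=A$ and $t_x=f(x)$. A small type $s\doteq t$ is defined by recursion on $s$ as
$$\big((\Pi x:\bar s)(\Sigma y:\bar t)\; s_x\doteq t_y\big)\times\big((\Pi y:\bar t)(\Sigma x:\bar s)\; s_x\doteq t_y\big).$$
Each formula $\phi$ of set theory determines a type $\sem\phi$. Equality is read as $\doteq$, the formula $s\in t$ as $(\Sigma y:\bar t)\,s\doteq t_y$, the connectives as $\times,+,\to,\N_0$, and the quantifiers as $\Pi$ and $\Sigma$. Unbounded quantifiers range over $\V$, and quantifiers bounded by $t$ over $\bar t$. A formula is \emph{valid} if its type is inhabited. We recall Aczel's results \cite{A78,A82,A86} (see also \cite{RT}):

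\begin{itemize}
\item[$i.$] in ITT every theorem of CZF is valid;
\item[$ii.$] in ETT also RDC, REA and $\Pi\Sigma W$-AC are valid;
\item[$iii.$] in ETT with $\U$-induction also PA is valid.
\end{itemize}

Here a set $B$ is called a \emph{base} if every total relation from $B$ to a set includes a function with domain $B$. The choice principles we need are the following.

\begin{description}
\item[PA] Every set is the image of a base.
\item[$\Pi\Sigma W$-AC] Every $\Pi\Sigma W$-generated set is a base. These sets form the least class that contains $\omega$ and its elements, and contains the product, the disjoint union and the W-set of each family of its members indexed by one of its members.
\item[WISC] For every set $p$ there is a set $C$ of surjections onto $p$ such that, for every surjection $q:Y\to p$, some member of $C$ has the form $q\circ f$.
\end{description}

\noindent Omitting W-sets gives $\Pi\Sigma$-AC. Clearly PA implies WISC, with $C$ a singleton. AMC also implies WISC (in \cite{BM} the name AMC is given to WISC itself). It will thus suffice to refute WISC.

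We shall only use WISC for subsets $p$ of a singleton. The next lemma extracts from this case a statement of type theory in which no coding of functions as sets remains. Let $\Theta$ be the type
\begin{multline*}
(\Pi A:\U)(\Sigma I:\U)(\Sigma e:I\to A\to\V)(\Pi P:A\to\U)(\Sigma i:I)(\Sigma g:A\to A)\\
(\Pi a,a':A)\big(e(i,a)\doteq e(i,a')\to P(g(a))\to P(g(a'))\big).
\end{multline*}

\begin{lem}[ITT]\label{theta}
There is a function $\sem{\mathrm{WISC}}\to\Theta$.
\end{lem}

\noindent\textbf{Proof.} In CZF, WISC implies that for each set $x$ there is a set $c$ such that:
\begin{itemize}
\item[(a)] if $x$ is inhabited, so is every member of $c$;
\item[(b)] if $y$ is inhabited whenever $x$ is, there is a function from some member of $c$ to $y$.
\end{itemize}
Indeed, apply WISC to $p=\{\emptyset: x\mbox{ is inhabited}\}$ and let $c$ be the set of domains of the members of $C$. For (b), use the surjection $y\times p\to p$.

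Assume now that WISC is valid. For $X:\U$ let $[X]=\tree(X,\lambda z.\emptyset)$. Given $A:\U$, take $c:\V$ for which (a) and (b) are valid with $x=[A]$, and put $I=\bar c$. By (a), each $i:I$ and $a:A$ yield an index of the tree $c_i$. Let $e(i,a)$ be the subtree of $c_i$ at that index.

Given $P:A\to\U$, apply (b) to $y=\tree(A,\lambda a.[P(a)])$. We obtain $i:I$ and $f:\V$ such that `$f$ is a function from $c_i$ to $y$' is valid. The totality of $f$ provides $g:A\to A$ with $\pr{e(i,a),[P(g(a))]}\in f$ valid for all $a$. As $f$ is single-valued, $e(i,a)\doteq e(i,a')$ implies $[P(g(a))]\doteq[P(g(a'))]$. An element of the latter type gives a function $P(g(a))\to P(g(a'))$.

\paragraph{Failure of the Presentation Axiom in extensional type theory.} In $\Theta$ the family $e$ has to be given before $P$. We shall interpret type theory in a permutation model, where $P$ can be built from atoms that $e$ does not involve.

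We work in ZFC with atoms, and with inaccessible cardinals $\kappa_0<\kappa_1<\dots$, of which $\kappa_0$ is the least. The atoms are
$$a^k_\varepsilon,\qquad b^{k,\alpha}_{\varepsilon,\delta}\qquad\quad (k\in\omega,\ \ \alpha<\sup\nolimits_n\kappa_n,\ \ \varepsilon,\delta\in\{0,1\}).$$
Let $\sigma_k$ be the permutation that replaces $\varepsilon$ by $1-\varepsilon$ in all atoms with index $k$. Let $\tau_{k,\alpha}$ be the transposition of $b^{k,\alpha}_{0,0}$ and $b^{k,\alpha}_{0,1}$. Write $G_m$ for the group generated by the $\sigma_k$ and $\tau_{k,\alpha}$ with $k\geq m$, and put $G=G_0$. Generators with different indices $k$ commute, so each $G_m$ is normal in $G$.

The group $G$ acts on all sets by $\pi x=\{\pi y:y\in x\}$. Call $x$ \emph{symmetric} if it is fixed by some $G_m$. The hereditarily symmetric objects form a model $\mathcal N$ of ZF with atoms \cite[Chapter 4]{Jech}. Say that $x$ \emph{mentions} the atoms in the transitive closure of $\{x\}$. A permutation fixing all of these fixes $x$. Cardinalities will always be computed outside $\mathcal N$.

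Let $\mathcal U_n$ consist of the sets in $\mathcal N$ whose transitive closure has size less than $\kappa_n$, and which mention no $b^{k,\alpha}_{\varepsilon,\delta}$ with $\alpha\geq\kappa_n$. Since $\kappa_n$ is inaccessible, $\mathcal U_n$ contains $\omega$ and is closed under the power sets, products, disjoint unions and W-sets of $\mathcal N$. It is fixed by $G$ and its transitive closure has size $\kappa_n$, so $\mathcal U_n\in\mathcal U_{n+1}$.

The ordinary set-theoretic semantics of ETT uses no choice, and so is available in $\mathcal N$. Types are sets, a $\Pi$-type consists of all the dependent functions in $\mathcal N$, the identity type of $x,y$ is $\{\emptyset:x=y\}$, and $\tree(X,f)$ is the pair $\pr{X,f}$. The sets $\mathcal U_n$ interpret a cumulative hierarchy of universes.

Fix $n$, and let $\U$ denote $\mathcal U_n$. By induction, every tree $t\in\V$ belongs to $\mathcal U_n$. For $\pi\in G$ the tree $\pi t$ has index set $\pi\bar t$, and $(\pi t)_{\pi x}=\pi(t_x)$.

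\begin{lem}\label{swap}
Let $\sigma=\sigma_k$. For every $t\in\V$ the type $t\doteq\sigma t$ has an element $d(t)$ that mentions only atoms mentioned by $t$ or by $\sigma t$.
\end{lem}

\noindent\textbf{Proof.} By recursion on $t$, let $d(t)$ be the pair of functions
$$x\mapsto\pr{\sigma x,d(t_x)}\quad(x\in\bar t),\qquad\qquad y\mapsto\pr{\sigma y,d(t_{\sigma y})}\quad(y\in\sigma\bar t).$$
The assertion about atoms follows by induction. Each $\pi\in G_{k+1}$ commutes with $\sigma$, so that $\pi(d(t))=d(\pi t)$. Hence, if $m>k$ and $G_m$ fixes $t$, then $G_m$ fixes $d(t)$, and by induction $d(t)\in\mathcal N$. Finally, $(\sigma t)_{\sigma x}=\sigma(t_x)$ and, $\sigma$ being an involution, $(\sigma t)_y=\sigma(t_{\sigma y})$. By induction again, the two functions have the types required in the definition of $t\doteq\sigma t$.

\begin{thm}\label{ext}
In $\mathcal N$, for each of the universes $\mathcal U_n$, the type $\sem{\mathrm{WISC}}$ is empty. Thus $\neg\mathrm{WISC}$ is valid in this model.
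\end{thm}

\noindent\textbf{Proof.} By Lemma \ref{theta} it suffices to show that $\Theta$ is empty. Suppose that $R\in\Theta$, and choose $k$ such that $G_k$ fixes $R$. We omit the index $k$ from the atoms.

Let $A=\{a_0,a_1\}$ and $R(A)=\pr{I,e,S}$. As $A$ is fixed by $G$, the objects $I,e,S$ are fixed by $G_k$. As $e\in\mathcal U_n$, there is $\alpha<\kappa_n$ such that $e$ mentions none of the four atoms $b^\alpha_{\varepsilon,\delta}$. Put $\sigma=\sigma_k$ and $\tau=\tau_{k,\alpha}$, and define $P:A\to\U$ by
$$P(a_\varepsilon)=\{b^\alpha_{\varepsilon,0},\,b^\alpha_{\varepsilon,1}\}.$$
The function $P$ is fixed by $G$. Therefore the components of $S(P)=\pr{i,g,r}$ are fixed by $\sigma$ and $\tau$.

In particular $g$ commutes with $\sigma$, which exchanges the two elements of $A$, so $g$ is a bijection. Take $a$ with $g(a)=a_1$ and put $a'=\sigma a$. Then $g(a')=a_0$. Let $t=e(i,a)$. Since $\sigma$ fixes $e$ and $i$, we have $\sigma t=e(i,a')$. By Lemma \ref{swap} we may form
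$$u=r\big(a,a',d(t),b^\alpha_{1,0}\big)\in P(a_0).$$
Both $t$ and $\sigma t$ are values of $e$, so $d(t)$ mentions no atom moved by $\tau$. Hence $\tau$ fixes $r$ and all four of its arguments, and consequently fixes $u$. But $\tau$ moves both elements of $P(a_0)$, a contradiction.

\medskip

\noindent Together with the results of Aczel recalled above, this gives:

\begin{cor}
None of PA, AMC and WISC is valid in ETT, or in its extension by a cumulative sequence of universes. The theory CZF+RDC+REA+$\Pi\Sigma W$-AC+$\neg$WISC is consistent.
\end{cor}

\noindent\textbf{Remarks.} $i.$ The corollary applies to any further rules that are sound in $\mathcal N$. These include quotient types, and an impredicative type of proof-irrelevant propositions with excluded middle and unique choice, the definition of $\sem\phi$ being left unchanged.

$ii.$ Aczel uses $\U$-induction to show that every small type $A$ has an injective presentation, i.e., a map $e:A\to\V$ for which $e(a)\doteq e(a')$ implies $a=a'$. This statement yields $\Theta$, with $I=\N_1$ and $g$ the identity. So it cannot be proved in ETT.

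$iii.$ Fourman and \v{S}\v{c}edrov \cite{FS} used the exchange of two elements to refute choice over a subset of a singleton in a topos. Defeating a given set of covers by a cover built on unused coordinates is the method of the countermodels to WISC in \cite{Kar,Rob}. Those are models of classical set theory, whereas here the failure takes place among trees whose index types all satisfy choice.

\paragraph{Induction on the universe.} We now turn to the other assumption. In the semantics above, a universe generated by the type formers would contain pure sets only. To bring atoms into it we distinguish between potential and actual elements of a type. This is the device of modified realizability; for its use in dependent type theory see \cite{Str,PT}.

A \emph{triple} is an object $X=(|X|,*_X,X^+)$ of $\mathcal N$ with $*_X\in|X|$ and $X^+\subseteq|X|$. We call $*_X$ the \emph{default} element and the members of $X^+$ \emph{actual}. A context is a pair of sets $\Gamma^+\subseteq|\Gamma|$, and a type over it is a family of triples $X(\gamma)$, $\gamma\in|\Gamma|$. A term is a function with values $x(\gamma)\in|X(\gamma)|$, which are actual when $\gamma\in\Gamma^+$. Contexts are extended by forming pairs, a pair being actual when both components are. All these objects are required to lie in $\mathcal N$, and judgemental equality is their equality as sets.

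For $\mu\leq\kappa_0$ let $D_\mu$ be the set of all atoms $a^k_\varepsilon$ and all atoms $b^{k,\alpha}_{\varepsilon,\delta}$ with $\alpha<\mu$. The type formers act pointwise in the context, as follows.

\begin{itemize}
\item[1.] $\N$, and $\N_k$ for $k>0$, have their usual elements, all actual, with default $0$. The type $\N_0$ is $(\{0\},0,\emptyset)$. The identity type of $x,y$ is $(\{0\},0,\{0:x=y\})$.
\item[2.] $|\Pi(X,Y)|$ is the product of the sets $|Y(x)|$, $x\in|X|$. A function is actual if it sends actual elements to actual elements. The default is $x\mapsto *_{Y(x)}$.
\item[3.] $|\Sigma(X,Y)|$ is the disjoint union of the same sets. Actuality and the default are defined componentwise.
\item[4.] $|X+Y|$ is the disjoint union of $|X|$, $|Y|$ and $D_\mu$, where $\mu$ is the minimum of $\kappa_0$ and the cardinality of $|X|$. Only the elements coming from $X^+$ or $Y^+$ are actual. The default comes from $*_X$.
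\item[5.] $|W(X,Y)|$ is generated by a leaf $\emptyset$, which is the default, and by the pairs $\pr{x,f}$ with $x\in|X|$ and $f:|Y(x)|\to|W(X,Y)|$. The actual trees are generated inductively: $\pr{x,f}$ is actual if $x$ is and $f(y)$ is for all $y\in Y(x)^+$.
\end{itemize}

Eliminators are defined by their computation rules on elements in constructor form, where a proof of identity of $x,y$ counts as reflexivity if $x=y$. On all other elements they return the default of the target type. The computation and $\eta$-rules then hold on all elements, and everything commutes with substitution. Actual elements are in constructor form, so eliminators preserve actuality (by induction, for $\N$ and $W$).

The set $|\U|$ of codes and the decoding $\T$ are generated simultaneously. There are codes $\code\N$ and $\code{\N_k}$, a code for the sum of any two codes, and an identity code for each code $c$ and $x,y\in|\T(c)|$. There are $\Pi$-, $\Sigma$- and $W$-codes for each code $c$ and each $f:|\T(c)|\to|\U|$ in $\mathcal N$. Codes are tagged tuples of these data, and are decoded by clauses 1--5. All codes and their decodings lie in $\mathcal U_0$, and the construction closes after $\kappa_0$ stages by regularity. The default code is $\code\N$. The actual codes are generated by the same clauses from actual data, $f$ being required to take actual values on $\T(c)^+$.

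Recursion on codes interprets the eliminator of $\U$, and it preserves actuality by induction on actual codes. We thus have a model of ITT with $\U$-induction. All the operations described commute with the action of $G$.

\begin{lem}\label{codes}
For every $\alpha<\kappa_0$ there are an injection $u\mapsto\hat u$ on $D_{\alpha+1}$ and, for each finite $Z\subseteq D_{\alpha+1}$, an actual code $c_Z$ with $\T(c_Z)^+=\{\hat u:u\in Z\}$. Both assignments commute with the action of $G$.
\end{lem}

\noindent\textbf{Proof.} In this proof `fixed' means fixed by $G$. We first show, by induction on cardinals $\mu<\kappa_0$, that some fixed actual code $c$ has at least $\mu$ fixed elements in $|\T(c)|$.

For $\mu\leq\omega$ take $\code\N$. Suppose that $\mu\leq2^\nu$ with $\nu<\mu$, and that $c$ works for $\nu$. Then the code of $\T(c)\to\N_2$ works for $\mu$, since the characteristic function of any set of fixed elements is fixed. In the remaining case $\mu$ is an uncountable strong limit below the least inaccessible, so $\mu=\sup_{\xi<\nu}\mu_\xi$ with $\nu,\mu_\xi<\mu$. Take codes $c$ and $c_\xi$ that work for $\nu$ and $\mu_\xi$, and distinct fixed $x_\xi\in|\T(c)|$. Let $f(x_\xi)=c_\xi$, and let $f$ take the value $\code\N$ elsewhere. The $\Sigma$-code of $c,f$ works for $\mu$.

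Now take a fixed actual $c$ such that the cardinality of $|\T(c)|$ exceeds $\alpha$, and let $z$ be the code of $(\T(c)+\N_1)\to\N_2$. Every element of $|\T(z)|$ is actual. For $u\in D_{\alpha+1}$ let $\chi_u\in|\T(z)|$ be the function that takes the value $1$ exactly at the copy of $u$ in the third summand of clause 4. Put $f_Z(\chi_u)=\code{\N_1}$ for $u\in Z$, and let $f_Z$ take the value $\code{\N_0}$ elsewhere. Then the $\Sigma$-code $c_Z$ of $z,f_Z$ and the elements $\hat u=\pr{\chi_u,0}$ are as required.

\begin{thm}\label{int}
ITT with $\U$-induction has a model in which $\neg\mathrm{WISC}$ is valid. Hence none of PA, AMC and WISC is valid in this theory.
\end{thm}

\noindent\textbf{Proof.} We show that $\Theta$ has no actual element. By Lemma \ref{theta} neither then has $\sem{\mathrm{WISC}}$, so the constant function is an actual element of $\sem{\mathrm{WISC}}\to\N_0$.

Lemma \ref{swap} carries over. Define $d(t)$ for all $t\in|\V|$ by the same recursion, with $x$ ranging over $|\T(\bar t)|$. For the leaf put $d(\emptyset)=0$; this is correctly typed, because $\emptyset\doteq\emptyset$ evaluates to the default code $\code\N$. By induction on actual trees, $d(t)$ is actual when $t$ is.

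Suppose that $R\in\Theta^+$ is fixed by $G_k$. Lemma \ref{codes} gives an actual code $A$, fixed by $G$, whose actual elements are $\hat a_0,\hat a_1$. Let $R(A)=\pr{I,e,S}$. Again $e\in\mathcal U_0$, so for some $\alpha<\kappa_0$ it mentions none of the atoms $b^\alpha_{\varepsilon,\delta}$. Apply Lemma \ref{codes} a second time, to this $\alpha$, and let $P(\hat a_\varepsilon)$ be the code it assigns to $\{b^\alpha_{\varepsilon,0},b^\alpha_{\varepsilon,1}\}$. On the other elements of $|\T(A)|$ let $P$ take the value $\code\N$. Then $P$ is actual and fixed by $G$, so the components of $S(P)=\pr{i,g,r}$ are actual and fixed by $\sigma=\sigma_k$ and $\tau=\tau_{k,\alpha}$.

As before, $g$ permutes $\hat a_0,\hat a_1$. Take $a$ among them with $g(a)=\hat a_1$, and put $t=e(i,a)$. Then $r(a,\sigma a,d(t),\hat b^\alpha_{1,0})$ is an actual element of $P(\hat a_0)$ fixed by $\tau$. No such element exists.

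\paragraph{Transfinite dependent choice.} We finally exhibit a valid principle that the known ones do not imply. For sets $R,v$ let $R[v]=\{y:(\exists u\in v)\,\pr{u,y}\in R\}$.

\begin{description}
\item[TDC] If $(\forall x)(\exists y)\,\phi(x,y)$, then for every set $a$ there is a relation $R$ with domain $a$ such that $\phi(R[v],y)$ holds whenever $\pr{v,y}\in R$.
\end{description}

\noindent A dependent choice principle along W-types was shown to be valid by van den Berg \cite{vdB}. The point of TDC is that it applies to arbitrary sets, in which the predecessors of different elements may overlap, and that each choice takes account of all the choices made at the predecessors.

\begin{lem}[ETT]\label{tdc}
Every instance of TDC is valid.
\end{lem}

\noindent\textbf{Proof.} The hypothesis provides $F:\V\to\V$ with $\phi(t,F(t))$ valid for all $t$. Given $a:\V$ and $m:\bar a$, let $B(m)$ be the small type $(\Sigma m':\bar a)\sem{a_{m'}\in a_m}$. We construct $g:\bar a\to\V$ such that
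$$g(m)=F\big(\tree(B(m),\lambda\pr{m',p}.\,g(m'))\big).\eqno(*)$$
By recursion on $t:\V$ define $H(t):(\Pi m:\bar a)(a_m\doteq t\to\V)$ by
$$H(t)(m,d)=F\big(\tree(B(m),\lambda\pr{m',p}.\,H(t_x)(m',d'))\big),$$
where $\pr{x,d'}:\sem{a_{m'}\in t}$ is obtained from $p$ and $d$ by the validity of the equality axioms.

We claim that $H(t)(m,d)$ and $H(t')(m,d'')$ are identical elements of $\V$ for all arguments. This follows by induction on $t$. After unfolding both sides, the two functions under $\tree$ agree pointwise by the induction hypothesis, and so are identical by extensionality. Hence $g(m)=H(a_m)(m,d_m)$, with $d_m$ the canonical proof of $a_m\doteq a_m$, satisfies $(*)$.

Let $R=\tree(\bar a,\lambda m.\pr{a_m,g(m)})$, where the pair is the set-theoretic one. It is valid that $R$ is a relation with domain $a$, and that $R[a_m]$ equals the argument of $F$ in $(*)$. So $\phi(R[a_m],g(m))$ is valid for every $m$. As validity respects $\doteq$, this proves the lemma.

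\medskip

The proof uses no W-type other than $\V$. To see that TDC is not derivable we build, in ZFC, a Kripke model with uncountably many independent truth values, in which each set depends on only countably many of them. The idea is borrowed from set theory with urelements, where the sets involving countably many urelements satisfy Collection but not dependent choice of length $\omega_1$ (see \cite{Yao}). For other Kripke models of CZF without Powerset see \cite{Lub}.

A \emph{node} is a finite subset of $\omega_1$, and nodes are ordered by inclusion. Consider the sets built recursively as sets of pairs $(q,z)$, with $q$ a node and $z$ already built. The \emph{support} of such a set is the union of the nodes occurring in it hereditarily. A \emph{name} is such a set with countable support. Put
\begin{align*}
p\Vdash x\in y&\iff p\Vdash x=z\mbox{ for some }(q,z)\in y\mbox{ with }q\subseteq p,\\
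p\Vdash x=y&\iff p\cup q\Vdash z\in y\mbox{ for all }(q,z)\in x,\mbox{ and symmetrically}.
\end{align*}
Use Kripke's clauses for compound formulae, with quantifiers ranging over names. The laws of intuitionistic logic with equality are forced, by the usual inductions. Also, $p\Vdash(\forall x\in a)\phi(x)$ iff $p\cup q\Vdash\phi(z)$ for all $(q,z)\in a$, and $p\Vdash(\exists x\in a)\phi(x)$ iff $p\Vdash\phi(z)$ for some $(q,z)\in a$ with $q\subseteq p$.

Let $\check u=\{(\emptyset,\check v):v\in u\}$, and write $\pr{x,y}$ also for the canonical name of an ordered pair. We add to the language a predicate $K$, with $p\Vdash K(x)$ iff $p\Vdash x=\check u$ for some $u$. Permutations of $\omega_1$ act on nodes and names, and preserve forcing in the extended language.

If $\theta$ is a bounded formula without $K$, and its parameters have support included in $S$, then
$$p\Vdash\theta\iff p\cap S\Vdash\theta.\eqno(**)$$
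This is proved by induction on names for atomic $\theta$, and then by induction on $\theta$. For implication one uses that, if $p'\supseteq p\cap S$, then $p\cup(p'\cap S)$ extends $p$ and has the same intersection with $S$ as $p'$.

\begin{lem}\label{kripke}
Every node forces CZF+RDC+REA+PA+$\Pi\Sigma W$-AC.
\end{lem}

\noindent\textbf{Proof.} In each case $S$ denotes a countable set including the supports of the given names. Extensionality follows from the definition of forcing. Pair, Union and Infinity are witnessed by the usual names. Set Induction, in the extended language, follows by induction on names.

\emph{Restricted Separation.} By $(**)$, the set $\{x\in a:\theta(x)\}$ is named by the set of all $(q',z)$ such that $q'\subseteq S$, $q'\Vdash\theta(z)$, and $(q,z)\in a$ for some $q\subseteq q'$.

\emph{Strong Collection}, in the extended language. Let $p\Vdash(\forall x\in a)(\exists y)\phi(x,y)$. We may assume $p\subseteq S$. Fix a countable $S'\supseteq S$ with $S'\setminus S$ infinite. For each $j=(q,x)\in a$ choose $y_j$ with $p\cup q\Vdash\phi(x,y_j)$. By applying a permutation that fixes $S$ pointwise, we can take $y_j$ to have support included in $S'$. Then $\{(q,y_j):j=(q,x)\in a\}$ is a name, and witnesses the conclusion at $p$.

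\emph{Subset Collection.} We verify the equivalent Fullness Axiom. Given $a,b$, consider the names consisting of pairs $(q,\pr{x,y})$ with $q\subseteq S$, $x$ occurring in $a$ and $y$ occurring in $b$. Let $c$ be the set of all $(p_0,R_0)$ such that $R_0$ is one of these names, $p_0\subseteq S$, and $p_0$ forces $R_0$ to be a total relation from $a$ to $b$. Suppose $p$ forces some name $R$ to be such a relation. For each $j=(q,x)\in a$ choose $(q',y_j)\in b$ with $q'\subseteq p\cup q$ and $p\cup q\Vdash\pr{x,y_j}\in R$. Put $p_0=p\cap S$ and
$$R_0=\{(p_0\cup q,\pr{x,y_j}):j=(q,x)\in a\}.$$
Each chosen $q'$ is included in $p_0\cup q$, so $(p_0,R_0)\in c$. Moreover $p\Vdash R_0\subseteq R$.

\emph{RDC.} If $p$ forces the hypotheses, choose successive witnesses $x_n$ at $p$. The set $\{(\emptyset,\pr{\check n,x_n}):n\in\omega\}$ has countable support, and names the required sequence.

\emph{REA.} Given $a$, take a regular cardinal $\lambda>\omega_1$ above the size of its transitive closure. Let $E$ be the set of names with support included in $S$ and transitive closure of size less than $\lambda$. Then $A=\{(\emptyset,x):x\in E\}$ is forced to be inhabited, transitive, and to include $a$. Let $b\in E$, and let $p$ force $R$ to be a total relation from $b$ to $A$. For $j=(q,x)\in b$ choose $y_j\in E$ with $p\cup q\Vdash\pr{x,y_j}\in R$. The set of the pairs $(q,y_j)$ belongs to $E$, and witnesses regularity.

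\emph{PA.} Any name $B=\{(q_j,\check\jmath):j\in J\}$ is forced to be a base. Indeed, let $p$ force $R$ to be total from $B$ to $b$. Choose $y_j$ occurring in $b$ with $p\cup q_j\Vdash\pr{\check\jmath,y_j}\in R$. Distinct sets $j$ have names $\check\jmath$ that no node forces to be equal, so $p$ forces $\{(q_j,\pr{\check\jmath,y_j}):j\in J\}$ to be a function on $B$ included in $R$. Every $a$ is the image of such a $B$: take $J=a$ and, for $j=(q,x)$, put $q_j=q$ and send $\check\jmath$ to $x$.

\emph{$\Pi\Sigma W$-AC.} By the previous case, every set in $K$ is forced to be a base. Since the schemes above hold in the extended language, the class of $\Pi\Sigma W$-generated sets is included in $K$ provided that $K$ has the defining closure properties. Clearly $K$ contains $\omega$ and its elements. Observe that if $p$ forces $f$ to be a function on $\check u$ with values in $K$, then all its values are determined at $p$, so $p\Vdash f=\check h$ for a function $h$ on $u$. Thus a family of sets in $K$, indexed by a set in $K$, has the form $\check h$. Its disjoint union is $(\Sigma h)\check{}\,$. The same observation, applied to the elements of its product, shows that this product is $(\Pi h)\check{}\,$. It also shows that $(Wh)\check{}\,$ is closed under the formation of trees. By induction on $Wh$ it is the least such set, and so is the W-set of $\check h$.

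\begin{thm}\label{incomplete}
There is a sentence that is valid in ETT, even without W-types other than $\V$, and is not provable in CZF+RDC+REA+PA+$\Pi\Sigma W$-AC.
\end{thm}

\noindent\textbf{Proof.} By Lemmas \ref{tdc} and \ref{kripke} it suffices to refute in the Kripke model the instance of TDC for
$$\phi(x,y)\ \equiv\ (\forall z\in y)(z\subseteq\{\emptyset\})\wedge y\notin x.$$

First we check the hypothesis. For $\xi<\omega_1$ let $t_\xi=\{(\{\xi\},\emptyset)\}$, so that $p\Vdash\emptyset\in t_\xi$ iff $\xi\in p$. Given $x$ with support $S$, take a countably infinite $Z\subseteq\omega_1\setminus S$ and put $y=\{(\emptyset,t_\xi):\xi\in Z\}$. Suppose that $p\Vdash y\in x$, and choose $\xi\in Z\setminus p$. Then $p\Vdash t_\xi=z$ for some $z$ with support included in $S$. Hence $p\cup\{\xi\}\Vdash\emptyset\in z$, and by $(**)$ already $p\Vdash\emptyset\in z$. This gives $\xi\in p$, which is false. So every node forces $\phi(x,y)$.

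Now let $\lambda$ be a cardinal greater than $2^{2^{\aleph_0}}$, and suppose that $p$ forces $R$ to satisfy the conclusion for $a=\check\lambda$. Let $S$ be the support of $R$. For each $\xi<\lambda$ there is $y_\xi$ with $p\Vdash\pr{\check\xi,y_\xi}\in R$. We can take $y_\xi$ to occur hereditarily in $R$, so that its support is included in $S$. By the choice of $\phi$, the node $p$ forces that the members of $y_\xi$ are subsets of $\{\emptyset\}$, and that $y_\xi\neq y_\eta$ for $\eta<\xi$.

For a name $z$ let $v(z)$ be the set of nodes $q\subseteq S$ that force $\emptyset\in z$, and put
$$w_\xi=\{(q,v(z)):(q,z)\in y_\xi\}.$$
If $w_\xi=w_\eta$, then $p\Vdash y_\xi=y_\eta$, by $(**)$ and Extensionality. The sets $w_\xi$ are therefore pairwise distinct. But $S$ includes only countably many nodes, so there are at most $2^{2^{\aleph_0}}$ such sets, against the choice of $\lambda$.

\paragraph{Conclusion.} Of the four type theories obtained by allowing or withholding extensional identity and induction on the universe, only the one with both validates the Presentation Axiom. By Theorems \ref{ext} and \ref{int}, the same is true of AMC and WISC. If the universe is regarded as open to new type formers, these principles cannot be claimed to hold of all sets merely on the ground that types satisfy choice.

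Theorem \ref{incomplete} shows, in the other direction, that the restriction to mathematical sentences in \cite{RT} cannot be removed, even by adding RDC and PA to the axioms. I have not found a simple axiomatization of all the sentences valid in ETT, and that question of Rathjen and Tupailo remains open. Any such axiomatization must prove TDC, and must not prove WISC.

\end{document}
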